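# A 1.48-approximation for half-integral TSP via random even subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Klein and Williamson gave a 4/3-approximation for half-integral instances of the metric TSP whose hierarchy of tight cuts contains only cycle cuts. We remove the restriction on the hierarchy. Every half-integral solution $x$ of the subtour LP can be rounded to a tour of expected cost at most $1.48\,c(x)$, while the factor 4/3 is kept on the parts built from cycle cuts alone. The best previous factor for half-integral TSP was 1.49776. The algorithm samples an even subgraph and connects it with doubled edges. The analysis bounds the number of components by the corank of a matrix over $\mathbb F_2$.

## 1. Introduction

The subtour LP minimizes $c(x)=\sum_e c_ex_e$ subject to $x\ge0$, $x(\delta(v))=2$ for all $v\in V$, and $x(\delta(S))\ge2$ for all $\emptyset\ne S\subsetneq V$. A solution is *half-integral* if all $x_e\in\{0,\frac12,1\}$. Schalekamp, Williamson and van Zuylen [SWZ] conjectured that such solutions determine the integrality gap.

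**Previous results.** For arbitrary half-integral solutions, Wolsey's factor 3/2 [Wol] was improved three times:

- to 1.49993 by Karlin, Klein and Oveis Gharan [KKO];
- to about 1.498 by Gupta, Lee, Li, Mucha, Newman and Sarkar [GLL+];
- to 1.49776 by Klein and Taziki [KT].

Better factors are known for subclasses. They are 4/3 for triangle points [BC], 10/7 for square points [BS], and $1.4671+O(1/n)$ when there is no proper tight set [KT]. Jin, Klein and Williamson [JKW] proved the tight factor 4/3 for cycle cut instances and left open the treatment of degree cuts.

**New results.** Let $|V|\ge3$. A *tour* is a connected spanning Eulerian multigraph. For metric costs it can be shortcut to a Hamiltonian cycle of no greater cost.

**Theorem 1.** *Given a half-integral feasible solution $x$ of the subtour LP and costs $c\ge0$, one can sample, in expected polynomial time, a tour of expected cost at most $\frac{37}{25}c(x)=1.48\,c(x)$.*

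The gain over 3/2 thus grows from 0.00224 to 0.02.

For the second result, recall the terminology of [JKW]. Fix a vertex $r_0$. A set $S$ is *tight* if $x(\delta(S))=2$. A tight set $S\subseteq V-r_0$ is *critical* if it crosses no tight set. The critical sets form a laminar family. A non-singleton critical set is a *cycle cut* if contracting its children and its complement gives a cycle with $x$-value 1 between consecutive nodes. Otherwise it is a *degree cut*.

Call a critical set *pure* if it neither is nor contains a degree cut. Let $E_0$ be the set of edges with both ends in one child of a pure set. If $V-r_0$ is pure, let $E_0$ be the set of all edges.

**Theorem 2.** *The bound in Theorem 1 can be strengthened to*
$$\frac43\sum_{e\in E_0}c_ex_e+\frac{37}{25}\sum_{e\notin E_0}c_ex_e .$$

The main theorem of [JKW] is the case in which $V-r_0$ is pure. We do not reach 4/3 for all half-integral solutions, and we do not improve the subclass bounds listed above.

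**Method.** A uniformly random even subgraph, connected up by doubled edges, already gives the factor 3/2. This comes from a Schwartz–Zippel argument (Lemma 7). To gain on cycle cuts, we mix the uniform distribution with a structured even subgraph $Y$. This $Y$ may have many components. A rank inequality shows that the uniform subgraph then has few, and the two effects cancel.

The top-down propagation of parity patterns comes from [JKW], and the use of a cut hierarchy from [KKO]. The all-$\frac13$ vector is used as in [BC, MS]. The bilinear form and touch graphs below come from Bouchet's isotropic systems [Bou].

## 2. Standard tools

We identify edge sets with vectors over $\mathbb F_2$. An edge set is *even* if all its degrees are even. The even sets and the cuts are orthogonal complements. A *$T$-join* is an edge set whose set of odd-degree vertices is $T$. A connected graph has one whenever $|T|$ is even.

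**(T1)** [EJ] If $y\ge0$ and $y(\delta(S))\ge1$ whenever $|S\cap T|$ is odd, then $y$ dominates a convex combination of $T$-joins. Such a combination can be found in polynomial time [GLS].

**(T2)** [Lov] Suppose $v$ has even degree and any two other vertices are joined by $k\ge2$ edge-disjoint paths. Then the edges at $v$ can be paired so that replacing each pair $av,vb$ by an edge $ab$ gives a $k$-edge-connected graph on the other vertices. This is called *splitting off* $v$.

**(T3)** [LEC] Let $st$ be an edge of a connected loopless graph without a cut vertex. The vertices can be ordered, with $s$ first and $t$ last, so that every other vertex has both an earlier and a later neighbour.

**(T4)** [DKSS] A nonzero polynomial of degree at most $m$ in $N$ variables, over any field, has average vanishing multiplicity at most $m/2$ on $\{0,1\}^N$.

## 3. Reduction to pieces

Let $G=(V,E)$ contain $2x_e$ copies of each edge $e$. Then $G$ is 4-regular and 4-edge-connected, all its cuts have even size, and $c(E)=2c(x)$. The complement $\bar F$ of an even set $F$ is even.

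### Types

If $S$ is tight and $F$ is even, then $F\cap\delta(S)$ is an even-sized subset of a four-element set. Its class modulo complementation is the *type* $F_S$. The types form a group isomorphic to $\mathbb F_2^2$. The three nonzero types are the three *pairings* of the four edges.

Let $\langle s,t\rangle$ be the parity of the intersection of representatives of the types $s$ and $t$. It equals 1 exactly when $s$ and $t$ are distinct and nonzero. For even sets $F,X$ and any vertex set $S$,
$$\sum_{v\in S}\langle F_v,X_v\rangle=|F\cap X\cap\delta(S)| \pmod 2. \tag{1}$$

### Pieces

Take a maximal laminar family $\mathcal H$ of tight subsets of $V-r_0$. It contains $V-r_0$ and all its singletons.

For a non-singleton $S\in\mathcal H$, the *piece* $H=H_S$ is obtained by contracting each child of $S$, and contracting $V\setminus S$ to a *root* $r$. Write $H^\circ=H-r$ and call its edges *inner*. Each edge of $G$ not at $r_0$ is inner in exactly one piece.

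Every piece is 4-regular and 4-edge-connected, so $H^\circ$ is connected. By maximality of $\mathcal H$,
$$|\delta_H(Q)|\ge6\qquad\text{whenever } 2\le |Q|\le |V(H)|-2. \tag{2}$$
A piece with three vertices is a doubled triangle. We call every other piece *prime*. By (2), a prime piece has no parallel edges, so it has at least five vertices.

Give each $S\in\mathcal H$ a pairing $\pi_S$ of $\delta(S)$. If $H_S$ is a doubled triangle, pair the edges that enter the same child. In all other cases choose $\pi_S$ arbitrarily.

A law $\mu$ on the types at $S$ is *admissible* if
$$\mu=\tfrac{22}{25}\,u+\tfrac3{25}\,\nu,$$
where $u$ is uniform on the four types, $\nu$ is a law on the nonzero types, and $\nu(\pi_S)\le\frac13$. Equivalently,
$$\mu(0)=\tfrac{11}{50},\qquad \mu(t)\ge\tfrac{11}{50}\ \text{ for all }t,\qquad \mu(\pi_S)\le\tfrac{13}{50}. \tag{3}$$

Let $P$ be a partition of $V(H^\circ)$. Let $e(P)$ be the number of inner edges between different parts. Let $\operatorname{comp}_P(F)$ be the number of components formed by the inner edges of $F$ after each part is contracted. Isolated parts count as components. Put
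$$\gamma_P(F)=\operatorname{comp}_P(F)+\operatorname{comp}_P(\bar F)-2 .$$

**Proposition 3.** *For each piece $H$ and each admissible law $\mu$ at its root, there is a random even set $F$ of $H$ such that:*

- *(a) $F_r$ has law $\mu$;*
- *(b) $F_v$ has an admissible law for every $v\ne r$;*
- *(c) $\mathbb E\,\gamma_P(F)\le\frac6{25}e(P)$ for every partition $P$ of $V(H^\circ)$.*

### Proof of Theorem 1 from Proposition 3

Sample a type at $V-r_0$ from the admissible law with $\nu$ uniform. Choose one of its two representatives by a fair coin. Then process $\mathcal H$ from the top down. At $S$, sample from the law of Proposition 3 conditioned on the root type already chosen. Complement the sample if necessary, so that it agrees with the edges already chosen in $\delta(S)$.

This defines an even set $F$ of $G$. By (a) and (b), its restriction to each piece has the law of Proposition 3, up to complementation. Reversing the first coin complements all of $F$. So $F$ and $\bar F$ have the same law, and $\mathbb E\,c(F)=c(E)/2$.

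In each piece take a cheapest set $I$ of inner edges such that $F\cup I$ connects $H^\circ$. For $\theta\ge0$, let $P_\theta$ be the partition of $V(H^\circ)$ into the components of the inner edges of cost at most $\theta$. Kruskal's algorithm gives
$$c(I)=\int_0^\infty(\operatorname{comp}_{P_\theta}(F)-1)\,d\theta .$$
Every edge counted by $e(P_\theta)$ costs more than $\theta$. Hence, by symmetry and (c),
$$\mathbb E\,c(I)\le\frac3{25}\int_0^\infty e(P_\theta)\,d\theta\le\frac3{25}\,c(E(H^\circ)).$$

With probability $11/100$, $F$ has no edge at $r_0$. In that case also select a cheapest edge at $r_0$. Its expected cost is at most $\frac3{25}c(\delta(r_0))$.

Add two copies of each selected edge to $F$. All degrees remain even. By induction from the leaves of $\mathcal H$, the result is connected. Its expected cost is at most
$$\left(\tfrac12+\tfrac6{25}\right)c(E)=\tfrac{37}{25}\,c(x).$$

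For the running time, $\mathcal H$ can be found by enumerating four-edge cuts. The laws constructed below are polynomial-size mixtures of point masses and uniform laws on explicit affine spaces. A child's type law is an affine function of its parent's, with rational coefficients of polynomial size. So all probabilities have polynomial bit length and can be sampled in expected polynomial time. ∎

## 4. Proposition 3 for doubled triangles

Let the vertices be $r,a,b$. At each vertex let $\beta$ denote the pairing into parallel pairs, so $\pi_r=\beta$. An even set meets all three parallel pairs with the same parity. Hence its three types all lie in $\{0,\beta\}$, or all lie in the other coset.

Up to complementation, each root type has two extensions. They differ by the two-cycle $ab$, which adds $\beta$ to both $F_a$ and $F_b$. Adding the two-cycle $ra$ adds $\beta$ to $F_r$ and $F_a$, and leaves $F_b$ unchanged.

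At each $v\in\{a,b\}$, *mark* one type in each coset. Mark $0$ in $\{0,\beta\}$. In the other coset mark $\pi_v$ if it lies there, and either type otherwise.

Fix a coset. By the observations above, its two root types behave differently.

- For one root type, of mass $m$, the two extensions give marked types to both children or to neither.
- For the other, of mass $m'$, the two extensions give a marked type to $a$ only or to $b$ only.

Split $m'$ equally between its extensions. Give mass $\frac{11}{50}-\frac{m'}2$ to "both" and the rest of $m$ to "neither". This is possible because (3) gives $m,m'\in[\frac{11}{50},\frac{17}{50}]$.

Each marked type now has mass $\frac{11}{50}$. Each unmarked type has mass $m+m'-\frac{11}{50}\ge\frac{11}{50}$. In particular, $\beta$ has mass $\mu(\pi_r)\le\frac{13}{50}$. So (a) and (b) hold.

The only nontrivial partition has $e(P)=2$. For it, $\gamma_P(F)$ is the indicator of $F_r\in\{0,\beta\}$, which has probability at most $\frac{12}{25}$. This proves (c).

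## 5. The distribution on a prime piece

In Sections 5–7, $H$ is prime. Let $\mathcal U$ be the uniform law on its even sets, and let $\mathcal U_t$ be that law conditioned on $F_r=t$.

A choice of a pairing $\tau_v$ at every vertex decomposes $E(H)$ into closed trails. The *touch graph* has one node for each trail. It has one edge for each vertex $v$ of $H$, joining the trails of the two pairs at $v$. Loops are allowed.

For a set $\mathcal A$ of trails, let $X_{\mathcal A}$ be their union. This even set has type $\tau_v$ if the edge $v$ leaves $\mathcal A$ in the touch graph, and type $0$ otherwise.

**Lemma 4.** *Under $\mathcal U$, the types at any two distinct vertices are uniform and independent. Every touch graph of $H$ is 3-edge-connected (possibly a single node).*

*Proof.* First, $H-v-w$ is connected for all $v\ne w$. Otherwise its components share at most eight boundary edges. There are then exactly two components, both singletons by (2). This gives $|V(H)|=4$, a contradiction.

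Given types at $v$ and $w$, choose representatives avoiding the edge $vw$, if it exists. A join in $H-v-w$ completes them to an even set. So the linear map $F\mapsto(F_v,F_w)$ is onto, which proves the first claim.

Suppose the cut of $\mathcal A$ in a touch graph is contained in $\{v,w\}$. Then $X_{\mathcal A}$ has type $0$ throughout the connected graph $H-v-w$. It therefore contains all or none of the edges other than $vw$. By parity it is $\emptyset$ or $E(H)$, so the cut is trivial. ∎

**Lemma 5.** *For each nonzero root type $t$ there is a random even set $Y$ with $Y_r\in\{0,t\}$ such that, for every $v\ne r$, always $Y_v\ne0$ and $\Pr[Y_v=\pi_v]\le\frac13$.*

*Proof.* Let $\Gamma$ be the touch graph for the pairings $\pi_v$ at $v\neq r$ and $t$ at $r$. Let $T$ be the set of odd-degree nodes of $\Gamma-r$, where the edge $r$ has been deleted. This graph is 2-edge-connected, so its cuts of odd size have at least three edges.

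By (T1), there is a random $T$-join $J$ in $\Gamma-r$ containing each edge with probability at most $\frac13$. After deleting cycles, $J$ is a forest. The edge set $Z=E(\Gamma)-r-J$ is even.

Colour the edges along each trail with two colours, changing colour exactly at the passages through vertices in $Z$. This is consistent because $Z$ is even. The colours can be swapped on each trail separately. Since $J$ is a forest, we can choose the swaps so that the two pairs at each $v\in J$ get different colours.

Let $Y$ be one colour class. Then $Y_v\notin\{0,\pi_v\}$ for $v\in Z$, $Y_v=\pi_v$ for $v\in J$, and $Y_r\in\{0,t\}$. ∎

**The distribution.** Write $\mu=\frac{22}{25}u+\frac3{25}\nu$. Sample $t$ from $\nu$, and then $Y$ from Lemma 5. With probability $\frac3{25}$, output $Y$. Otherwise output a sample from
$$\lambda=\mathcal U+\tfrac3{22}\,(\mathcal U_t-\mathcal U_{Y_r}).$$
This is a probability law because $\frac3{22}<\frac14$. If $Y_r=t$, it is simply $\mathcal U$.

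For fixed $(t,Y)$ and $F\sim\lambda$, we have four properties.

- **(L1)** $F_v$ is uniform for each $v\ne r$. This follows from Lemma 4.
- **(L2)** $F+Y$ also has law $\lambda$. Indeed, either $\lambda=\mathcal U$, or $Y_r=0$ and adding $Y$ preserves each $\mathcal U_s$.
- **(L3)** $\lambda(\mathcal S)\le\mathcal U(\mathcal S)$ for every linear space $\mathcal S$ of even sets. Indeed, $\mathcal S\cap\{F_r=t\}$ is empty or a translate of $\mathcal S\cap\{F_r=0\}$.
- **(L4)** $\lambda$ is a convex combination of $\mathcal U$ and the $\mathcal U_s$ with $s\ne0$. Indeed, $0$ is a least likely root type.

Given $(t,Y)$, the output has root law $\frac{22}{25}u+\frac3{25}\delta_t$, where $\delta_t$ is the point mass at $t$. By (L1), its law at $v\ne r$ is $\frac{22}{25}u+\frac3{25}\delta_{Y_v}$. Averaging over $(t,Y)$ proves (a) and (b). It remains to prove (c).

## 6. Components as a corank

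Fix a partition $P$ of $V(H^\circ)$ into $p\ge2$ parts. (The case $p=1$ is trivial.) Let $\mathcal Z$ be the space of even sets of $H^\circ$. For an even set $F$ of $H$, define the linear map
$$M(F):\mathcal Z\to\mathbb F_2^P,\qquad X\mapsto\big(|F\cap X\cap\delta(Q)|\bmod 2\big)_{Q\in P}.$$
We regard $M(F)$ as a matrix with one row for each part. It depends linearly on $F$. Its left kernel $N(F)\subseteq\mathbb F_2^P$ contains the all-ones vector $\mathbf 1$. Put
$$g(F)=\dim N(F)-1=p-1-\operatorname{rank}M(F).$$

The indicator vector of each component counted by $\operatorname{comp}_P(F)$ lies in $N(F)$. The same holds for $\bar F$, since $M(\bar F)=M(F)$. The spans of these two families meet only in the constant vectors, because $H^\circ$ is connected. Therefore
$$\gamma_P(F)\le g(F). \tag{4}$$

Let $\mathbb K$ be an infinite field of characteristic 2. A *flow* is a map $\varphi$ from the edges to $\mathbb K$ with sum zero at each vertex. Equivalently, it is a $\mathbb K$-linear combination of even sets. For a function $h$ on the vertices, write $dh(vw)=h(v)+h(w)$. Every flow is orthogonal to every $dh$.

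Call $\varphi$ *rigid* on a connected graph if the edgewise equation $\varphi\cdot dh=dh'$ forces $h$ to be constant.

**Lemma 6.** *For each pairing $s$ at $r$, $H$ has a flow that is 1 on one pair of $s$, is 0 on the other, and is rigid on $H^\circ$.*

*Proof.* We first show that every 4-regular 4-edge-connected multigraph with at least two vertices has a rigid flow. Such graphs have no loops.

If one rigid flow exists, then for any two edges $e\ne f$ there is one with $\varphi_e\ne\varphi_f$. To see this, note that rigidity is certified by the nonvanishing of a minor, which is a polynomial in $\varphi$. The linear form $\varphi_e+\varphi_f$ is also nonzero on flows, since some cycle contains $e$ but not $f$. Over an infinite field the product of the two does not vanish identically.

On two vertices, the flow $(1,1,0,0)$ is rigid. In a larger graph, split off a vertex $v$ by (T2), creating edges $e$ and $f$. By induction the smaller graph has a rigid flow with $\varphi_e\ne\varphi_f$. Give each edge at $v$ the value of the edge that replaced it.

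Suppose $\varphi\cdot dh=dh'$ in the original graph. Adding the equations of two paired edges gives the equation of $e$ or of $f$. So $h$ and $h'$ are constant off $v$, and we may assume both constants are zero. Then $h'(v)=\varphi_eh(v)=\varphi_fh(v)$, so $h(v)=0$. This completes the induction.

Now split off $r$ in $H$ along $s$, obtaining $H'=H^\circ+e+f$. This graph is loopless because $H$ is simple. If $V(H^\circ)$ is divided into two sets of size at least two, then by (2) at least $(6+6-4)/2=4$ edges join them. So $H'$ is 4-edge-connected.

Take a rigid flow on $H'$ with $\varphi_e\ne\varphi_f$. Replacing $\varphi$ by $\alpha\varphi+\alpha'$ with $\alpha\ne0$ gives another rigid flow. So we may assume $\varphi_e=1$ and $\varphi_f=0$.

Suppose $\varphi\cdot dh=dh'$ on $H^\circ$. Then $\varepsilon=\varphi\cdot dh+dh'$ is supported on $\{e,f\}$. In characteristic 2, each of $1$, $\varphi$ and $\varphi^2$ is a flow on $H'$. Summing over the edges of $H'$ therefore gives $\sum\varepsilon=0$ and $\sum\varphi\varepsilon=0$. Hence $\varepsilon_e=\varepsilon_f=0$, and $h$ is constant. Lifting $\varphi$ back to $H$ proves the lemma. ∎

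**Lemma 7.** *Let $N\subseteq\mathbb F_2^P$ be a fixed subspace containing $\mathbf 1$, and let $F\sim\lambda$. Then*
$$\mathbb E\,[\dim(N\cap N(F))-1]\le\tfrac12(\dim N-1).$$

*Proof.* By (L4), we may assume that $F$ has law $\mathcal U$, or $\mathcal U_s$ with $s\ne0$. Parametrize the support as $F(z)=F_0+\sum_i z_iX_i$, with independent uniform bits $z_i$. The flow $\varphi$ of Lemma 6 equals $F(z)$ for some $z$ with entries in $\mathbb K$.

Extend $M$ linearly to flows. If $h$ lies in the left kernel of $M(\varphi)$, then $\varphi\cdot dh$ sums to zero on every cycle of $H^\circ$. It thus has the form $dh'$, and $h$ is constant.

Choose a complement $N'$ of $\langle\mathbf 1\rangle$ in $N$, of dimension $m$. Form the $m$ combinations of the rows of $M(F(z))$ given by a basis of $N'$. They are independent at $\varphi$. So some $m\times m$ minor is a nonzero polynomial in $z$ of degree at most $m$.

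Suppose $\dim(N'\cap N(F(z)))=j$ at a binary point $z$. Constant row operations make $j$ of the $m$ rows vanish at $z$. The minor therefore has multiplicity at least $j$ there. Now apply (T4). ∎

The next inequality is classical; see [MSt].

**Lemma 8.** *For matrices $A,B$ of the same size,*
$$\operatorname{rank}A+\operatorname{rank}(A+B)\ge\operatorname{rank}[A\ \ B]+\operatorname{rank}(A|_{\ker B}).$$

*Proof.* The map $B$ sends $\ker(A+B)$ into $\operatorname{im}A\cap\operatorname{im}B$, with kernel $\ker A\cap\ker B$. If there are $n$ columns, this gives
$$n-\operatorname{rank}(A+B)\le\big(n-\operatorname{rank}B-\operatorname{rank}(A|_{\ker B})\big)+\big(\operatorname{rank}A+\operatorname{rank}B-\operatorname{rank}[A\ \ B]\big).$$
Rearranging proves the claim. ∎

**Lemma 9.** *Let $\Gamma$ be a 3-edge-connected multigraph with $m$ nodes. Let $\Gamma_0$ be $\Gamma$ with at most one fixed edge deleted. Let $D\subseteq E(\Gamma_0)$ be random, with $\Pr[e\in D]\le\theta\le1$ and $\Pr[e,f\in D]\le\theta^2$ for all $e\ne f$. Then*
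$$\mathbb E\,[\operatorname{comp}(\Gamma_0-D)-1]\le\tfrac12(\theta+\theta^2)(m-1).$$

*Proof.* Discard loops. Both sides are additive over the blocks of $\Gamma$, and the blocks are 3-edge-connected. So assume that $\Gamma$ is a block with $m\ge2$. Apply (T3) to the deleted edge $st$, or to any edge $st$ if none was deleted.

In each component not containing $s$, the first node has all its backward edges of $\Gamma_0$ in $D$. The same holds in the reverse order, with $t$ in place of $s$. We add these two counts.

A node other than $s,t$ has at least one edge in each direction, and at least two in some direction. It contributes at most $\theta+\theta^2$ in expectation. Each of $s,t$ has at least two edges in $\Gamma_0$ and contributes at most $\theta^2$. The total is at most $(m-1)(\theta+\theta^2)$. ∎

## 7. Proof of Proposition 3(c) for prime pieces

Fix $(t,Y)$. In this section $F\sim\lambda$, and $\bar g=\mathbb E\,g(F)$. By (4), it suffices to prove
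$$\tfrac3{25}\,g(Y)+\tfrac{22}{25}\,\bar g\le\tfrac6{25}\,e(P). \tag{5}$$

Let $W$ be the set of vertices that form singleton parts of $P$, and let $k=|W|$. Call the other $\ell=p-k$ parts *large*. Let $\ell_6$ be the number of large parts $Q$ with $|\delta_H(Q)|=6$. We have $2e(P)+4=\sum_{Q\in P}|\delta_H(Q)|$, and all cuts have even size. So (2) gives
$$e(P)\ge2(k-1)+3\ell_6+4(\ell-\ell_6). \tag{6}$$

Put $A=M(F)$ and $B=M(Y)$. Let $B_W$ consist of the rows of $B$ indexed by $W$, and put $b=\operatorname{rank}B-\operatorname{rank}B_W$.

The pairings $Y_v$, for $v\ne r$, decompose $E(H)$ into closed trails avoiding $r$ and two trails from $r$ to $r$. Pair the edges at $r$ so as to close these two trails separately. Let $\Gamma$ be the resulting touch graph. Each trail lies in $Y$ or in $\bar Y$, and each $v\ne r$ lies on one trail of each kind.

Obtain $\Gamma'$ from $\Gamma$ by contracting all edges that correspond to vertices in large parts. Let $\Gamma''=\Gamma'/r$. Both graphs are 3-edge-connected by Lemma 4. The edge set of $\Gamma''$, and of $\Gamma'-r$, is $W$. Let $\kappa+1$ be the number of nodes of $\Gamma''$. Then $\Gamma'$ has at most $\kappa+2$ nodes.

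### Step 1: the corank of $Y$

**Claim.** *If the rows of $B$ indexed by $S\subseteq W$ sum to zero, then $S$ is a cut of $\Gamma'-r$.*

By (1), $Y\cap\delta_{H^\circ}(S)$ is orthogonal to $\mathcal Z$. So it equals $\delta_{H^\circ}(S')$ for some $S'$. The function $1_{S'}$ is constant along inner edges of $\bar Y$, and $1_S+1_{S'}$ is constant along inner edges of $Y$.

Label each trail by the corresponding constant. Then $1_S(v)$ is the sum of the labels of the two trails through $v$, for every $v\ne r$. Since $S\subseteq W$, the labels agree across every contracted edge. This proves the claim.

The cut space of $\Gamma'-r$ has dimension at most $\kappa+1$. Hence $\operatorname{rank}B_W\ge k-\kappa-1$, and
$$g(Y)\le\kappa+\ell-b. \tag{7}$$

### Step 2: the common kernel

Let $\Delta=\mathbb E\,[\dim(N(F)\cap N(Y))-1]$. Lemma 7 and (7) give
$$\Delta\le\tfrac12(\kappa+\ell-b). \tag{8}$$

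For a second bound, let $D=\{v\in W:F_v=0\}$. The rows of $A$ indexed by $D$ vanish. So $N(F)$ contains both the coordinate subspace $\mathbb F_2^D$ and $N(F)\cap N(Y)$. Therefore
$$\dim(N(F)\cap N(Y))\le\dim N(F)-|D|+\dim(N(Y)\cap\mathbb F_2^D).$$
By the claim, the last term is at most $\operatorname{comp}(\Gamma'-r-D)-1$.

By Lemma 4 and (L3), Lemma 9 applies with $\theta=\frac14$. By (L1), $\mathbb E|D|=k/4$. Thus
$$\Delta\le\bar g-\tfrac k4+\tfrac5{32}(\kappa+1)\le\bar g-\tfrac14(k-1)+\tfrac5{32}\kappa. \tag{9}$$

### Step 3: the singleton rows of $A$ on $\ker B$

Let $\rho$ be the expected rank of the large-part rows of $A$, restricted to $\ker B$. We show that
$$\mathbb E\operatorname{rank}(A|_{\ker B})\ge\tfrac58\kappa+\rho. \tag{10}$$

Consider sets $\mathcal A$ of nodes of $\Gamma''$ that omit the node into which $r$ was contracted. The corresponding unions of trails $X_{\mathcal A}$ form a subspace $\mathcal C\subseteq\mathcal Z$. The set $X_{\mathcal A}$ has type $Y_v$ at $v\in\delta_{\Gamma''}(\mathcal A)$, and type $0$ elsewhere.

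By (1), $\mathcal C\subseteq\ker B$, and the large-part rows of $A$ vanish on $\mathcal C$. So the rank of $A$ on $\ker B$ is at least the rank of the large-part rows on $\ker B$ plus the rank of the singleton rows on $\mathcal C$.

The row $v\in W$ takes the value $\langle F_v,Y_v\rangle\cdot 1[v\in\delta_{\Gamma''}(\mathcal A)]$ on $X_{\mathcal A}$. Let $D'=\{v\in W:\langle F_v,Y_v\rangle=0\}$. The singleton rows on $\mathcal C$ then have the rank of the incidence matrix of $\Gamma''-D'$, which is
$$\kappa+1-\operatorname{comp}(\Gamma''-D').$$
By Lemma 4 and (L3), Lemma 9 applies with $\theta=\frac12$. The expected rank is at least $\kappa-\frac38\kappa$, which proves (10).

### Step 4: the large-part rows

We show that
$$b+\rho\ge\tfrac13\ell_6. \tag{11}$$
The space $\ker B$ has codimension $b$ in $\ker B_W$. So it suffices to show that the large-part rows of $A$ have expected rank at least $\ell_6/3$ on $\ker B_W$.

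Assume $\ell_6\ge1$, and let $Q_1,\dots,Q_{\ell_6}$ be the parts with six boundary edges. Every nonempty cut of $H$ has at least four edges. Hence each $Q_i$ induces a connected graph, and the only cuts contained in $\delta(Q_i)$ are $\emptyset$ and $\delta(Q_i)$.

From each edge leaving a $Q_i$, follow the pairings $Y_v$ until reaching some $Q_j$ or $r$. Discard the segments that end at $r$; there are at most four. The remaining segments are the edges of a multigraph $H^*$ on the nodes $Q_i$. It has maximum degree at most 6 and at least $3\ell_6-2$ edges.

An even set of $H^*$ lifts to an even set of $H^\circ$, by adding a join in a fixed spanning tree of each $Q_i$. The lift has type $0$ or $Y_v$ at every $v\in W$. So the lifts form a subspace $\mathcal Y_0\subseteq\ker B_W$. Define
$$\mathcal Y_i=\{X\in\mathcal Y_{i-1}: X\cap\delta(Q_i)\in\{\emptyset,\delta(Q_i)\}\},\qquad s_i=\dim\mathcal Y_{i-1}-\dim\mathcal Y_i .$$
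The even-sized subsets of a six-element set, modulo complementation, form a space of dimension 4. So $s_i\le4$.

The members of $\mathcal Y_{\ell_6}$ correspond exactly to the unions of 6-regular components of $H^*$. If $H^*$ is 6-regular, it follows that $\sum_i s_i=3\ell_6-\ell_6$. Otherwise some component is not 6-regular, and $\sum_i s_i\ge(3\ell_6-2)-\ell_6+1$. In both cases
$$\sum_i s_i\ge2\ell_6-1.$$

Row $Q_i$ of $A$ always vanishes on $\mathcal Y_i$. So the rows $Q_i$ that do not vanish on $\mathcal Y_{i-1}$ are linearly independent.

Row $Q_i$ vanishes on $\mathcal Y_{i-1}$ exactly when $F$ is orthogonal to $X\cap\delta(Q_i)$ for all $X\in\mathcal Y_{i-1}$. These are $s_i$ independent linear conditions on the even set $F$, because no nonempty proper subset of $\delta(Q_i)$ is a cut. By (L3), they hold with probability at most $2^{-s_i}$.

The expected rank is therefore at least $\sum_i(1-2^{-s_i})$. For $\ell_6=1$ this is at least $\frac12$. For $\ell_6\ge2$, use $1-2^{-s}\ge\frac{15}{64}s$ on $[0,4]$. The sum is then at least
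$$\tfrac{15}{64}(2\ell_6-1)\ge\tfrac{45}{128}\ell_6>\tfrac13\ell_6 .$$
This proves (11).

### Step 5: combining the bounds

We have $A+B=M(F+Y)$, and $F+Y\sim\lambda$ by (L2). The left kernel of $[A\ \ B]$ is $N(F)\cap N(Y)$. Taking expectations in Lemma 8 and using (10) gives
$$2\bar g\le(k-1)+\ell+\Delta-\tfrac58\kappa-\rho .$$
Substituting (8) and (9) in turn, we obtain
$$\bar g\le\tfrac12(k-1)+\tfrac34\ell-\tfrac1{16}\kappa-\tfrac14b-\tfrac12\rho, \tag{12}$$
$$\bar g\le\tfrac34(k-1)+\ell-\tfrac{15}{32}\kappa-\rho. \tag{13}$$

Add (7), (12) and (13) with weights $\frac3{25}$, $\frac{18}{25}$ and $\frac4{25}$. The coefficient of $\kappa$ is $\frac3{25}-\frac9{200}-\frac3{40}=0$. Hence
$$\begin{aligned}
\tfrac3{25}\,g(Y)+\tfrac{22}{25}\,\bar g
&\le\tfrac{12}{25}(k-1)+\tfrac{41}{50}\ell-\tfrac3{10}b-\tfrac{13}{25}\rho\\
&\le\tfrac{12}{25}(k-1)+\tfrac{18}{25}\ell_6+\tfrac{41}{50}(\ell-\ell_6) &&\text{by (11) and }\rho\ge0,\\
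&\le\tfrac6{25}\,e(P) &&\text{by (6).}
\end{aligned}$$
This proves (5), and with it Proposition 3 and Theorem 1. ∎

## 8. Proof of Theorem 2

We change the sampling rule only inside pure sets. The new rule is a version of the argument of [JKW] in the language of types.

Every critical set belongs to $\mathcal H$, by maximality. A piece $H_S$ with $S$ contained in a pure set is obtained from a doubled cycle by contracting intervals. It has parallel edges, so it is a doubled triangle.

Call a pairing $\sigma$ at $S$ *odd* if $\langle F_S,\sigma\rangle=1$. Inside pure sets we maintain the invariant that every pairing is odd with probability at most $\frac23$. An admissible law satisfies this, since by (3) the probability is at most $\frac{14}{25}$.

Consider a triangle with vertices $r,a,b$. For $v\in\{a,b\}$ choose a pairing $\sigma_v\ne\beta$, taking $\sigma_v=\pi_v$ if $\pi_v\ne\beta$. Represent $\sigma_a$ and $\sigma_b$ by pairs containing the same edge $ab$. The other two edges of these pairs define a pairing $\psi$ at $r$ with
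$$\langle F_a,\sigma_a\rangle+\langle F_b,\sigma_b\rangle=\langle F_r,\psi\rangle .$$
The two extensions of a root type differ in both terms on the left.

Let $q\le\frac23$ be the probability that $\psi$ is odd. We choose the extension as follows.

- If $\psi$ is odd, choose an extension uniformly.
- Otherwise, make both $\sigma_a$ and $\sigma_b$ odd with probability $(\frac23-\frac q2)/(1-q)\in[\frac23,1]$.

Each $\sigma_v$ is now odd with probability exactly $\frac23$, and with probability at least $\frac12$ given any root type. The pairing $\beta$ is odd at $v$ exactly when it is odd at $r$. The third pairing $\sigma_v+\beta$ is odd with probability
$$\tfrac23+\Pr[\beta\text{ odd}]-2\Pr[\beta\text{ and }\sigma_v\text{ odd}]\le\tfrac23 .$$
So the invariant is preserved.

Moreover, $\pi_v$ is odd with probability $\frac23$ if $\pi_v\ne\beta$. Otherwise it is odd with the same probability as $\pi_r$. This probability therefore never drops below the value $\frac{13}{25}$ guaranteed by (3), and Proposition 3(c) still holds.

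If $a$ is a non-singleton critical set, then $\pi_a\ne\beta$. Otherwise a child of $a$ would send two edges to $b$, and its union with $b$ would be a tight set crossing $a$. Hence $\pi_S$ is odd with probability $\frac23$ for every non-singleton $S\in\mathcal H$ contained in a critical child of a pure set.

In such a piece, $F$ contains neither inner edge with probability $\frac16$, and only then is the cheaper one doubled. The expected cost of the inner edges is at most $(\frac12+\frac16)\,c(E(H^\circ))$. This is $\frac43$ times their LP cost.

Finally, if $V-r_0$ is pure, start with the uniform law on the three nonzero types. Then every $\pi_S$ is odd with probability $\frac23$, and $r_0$ always has degree 2. So the factor $\frac43$ holds on all edges. ∎
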